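# ROBUST NONPARAMETRIC INFERENCE FOR THE MULTIVARIATE MEDIAN IN POLYNOMIAL TIME

Claude

*Autonomous unpublished manuscript*

We study inference for the median of an unknown distribution on $\mathbb R^d$ when a fraction $\varepsilon$ of the data is contaminated. The bias of Tukey's median does not grow with $d$, but no efficient algorithm for it is known. Efficient alternatives have required moments or special forms of symmetry. We show that the existence of a median, even an approximate one, is enough. We combine $O(\log d)$ spatial medians, computed in metrics chosen from the data, into a confidence ball with guaranteed finite sample coverage. Its radius is of order $\sqrt\varepsilon+\sqrt{d\log d/n}$ when the projections of the target distribution have densities bounded below near their medians. The center has dimension-free bias for all $\varepsilon<1/2$. A dimension-free radius is available for all $\varepsilon<1/3$, and this range cannot be enlarged. The procedure also approximates Tukey's median of any data set that has a nearly central point. A reduction gives evidence that its dependence on $\varepsilon$ is the best possible in polynomial time.

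*AMS subject classifications.* Primary 62F35; secondary 62G15, 62H12.

*Key words and phrases.* Confidence region, halfspace depth, nonparametric, robust, spatial median.

## 1. Introduction

In high dimension, a few faulty records can look ordinary in every coordinate and still move an estimate a long way. We want confidence statements about the center of the remaining data, whose law $F$ is called the target distribution, without a model for $F$. The observations are independent, with a common distribution in

$$\mathcal F_\varepsilon(F)=\{(1-\varepsilon)F+\varepsilon H: H\text{ arbitrary}\}.\tag{1.1}$$

For $d=1$, Huber (1968) treated this problem when $F$ is known up to location. Yohai and Zamar (2004) removed that assumption by widening the sign test interval. Their interval is valid for every continuous target, its length depends only on central quantiles, and it is computed by sorting. We ask whether validity, dependence on central quantiles alone and efficient computation can be kept together when $d$ is large.

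The statistical part of the question has a classical answer. Tukey's (1975) median has dimension-free bias at every distribution that has a median; see Donoho and Gasko (1992), Chen, Gao and Ren (2018) and Zhu, Jiao and Steinhardt (2020). However, computing halfspace depth is NP-hard [Johnson and Preparata (1978)]. The polynomial-time algorithm of Cherapanamjeri (2024) guarantees only depth of order $1/d$. The coordinatewise and spatial medians are easy to compute, but their bias can be of order $\varepsilon\sqrt d$.

Efficient estimates without the factor $\sqrt d$ originate with Diakonikolas et al. (2016) and Lai, Rao and Vempala (2016). This theory concerns means and rests on moment conditions; Diakonikolas, Hopkins, Pensia and Tiegel (2024) cover all sub-Gaussian targets. The relaxations of Hopkins (2020) and Depersin and Lecué (2022) locate a point when most of the data lie near it in every projection. They reach a precision finer than the spread of the data by averaging in blocks, which again uses moments.

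Prasad, Balakrishnan and Ravikumar (2020) asked for efficient procedures that need no moments. The closest work to ours is Novikov, Steurer and Tiegel (2023), who give such procedures for elliptical targets and for targets whose coordinates have independent symmetric signs. In those classes their dependence on $\varepsilon$ is better than ours. We know of no earlier efficient estimate whose bias tends to zero with $\varepsilon$, uniformly in $d$, in the generality in which Tukey's median works.

Several of our tools are borrowed. Spatial medians in a data-dependent metric go back to Chakraborty, Chaudhuri and Oja (1998) and Hettmansperger and Randles (2002). Our metrics are updated by matrix multiplicative weights [Arora and Kale (2007)], which Dong, Hopkins and Li (2019) applied to robust means. Comparing a quadratic form with random projections is the device of Depersin and Lecué (2022). The final aggregation follows Minsker (2015). The new ingredient is Lemma 4, which shows that a spatial median is also accurate in every direction where its spatial signs have small variance.

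Section 1.1 fixes the setting and Section 1.2 states the main theorem. Section 2 constructs the estimate and the ball. Section 3 treats the radius, breakdown and the computational barrier. Section 4 lists extensions and open questions. All proofs are in the Appendix.

### 1.1. The multivariate median

The depth of $\theta$ under $G$ is

$$D(\theta,G)=\inf_{v\ne0}G\{x:\langle v,x-\theta\rangle\ge0\}.$$

Our assumption on the target is the following.

**(A1)** $F$ has a median $\theta$, that is, $D(\theta,F)\ge1/2$.

This is the halfspace symmetry of Zuo and Serfling (2000). For $d=1$ it always holds. For $d>1$ it is much weaker than central symmetry: each observation may be moved arbitrarily along its ray from $\theta$ without affecting it.

Call $\theta$ an *$\varepsilon$-median* of $G$ if $D(\theta,G)\ge(1-\varepsilon)/2$. Under (A1), $\theta$ is an $\varepsilon$-median of every $G\in\mathcal F_\varepsilon(F)$. The main theorem uses only this property, so it also covers slightly skewed targets and total variation neighborhoods.

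For $0<\gamma<1/2$, let

$$R(G,\theta,\gamma)=\min\bigl\{r\ge0:\ G\{\langle v,x-\theta\rangle\le r\}\ge\tfrac12+\gamma\ \text{ for all }|v|=1\bigr\}.\tag{1.2}$$

This is the largest distance from $\theta$ to a central quantile of a projection. It is always finite and does not depend on the tails. If $\theta$ is an $\varepsilon$-median and $\gamma>\varepsilon/2$, every other $\varepsilon$-median lies within $R(G,\theta,\gamma)$ of $\theta$. This is the usual guarantee for Tukey's median.

### 1.2. Our main result

Fix $0<\alpha\le1/2$ and a numerical tolerance $\eta>0$. For a sample of size $n\ge T$, put

$$T=\lceil128\log(d/\alpha)\rceil,\qquad m=\lfloor n/T\rfloor,\qquad \delta=\varepsilon+\frac dm+\frac1{\sqrt m},\qquad \kappa=\min(\delta^{-1/2},d^{1/2}).$$

Let $\Lambda$ be the diameter of the sample. The letter $C$ denotes universal constants.

**THEOREM 1.** *The statistics $\hat\theta$ and $\hat r$ of Section 2 are computable in time polynomial in $n$, $d$ and $\log(2+\Lambda/\eta)$, and $\hat\theta$ does not depend on $\varepsilon$. Let $G$ be any distribution on $\mathbb R^d$ and let $\theta$ be any $\varepsilon$-median of $G$. Then:*

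(a) $P_G(|\hat\theta-\theta|\le\hat r)\ge1-\alpha$.

(b) *If $\delta\le1/5000$, then with probability at least $1-\alpha$,*

$$|\hat\theta-\theta|\le\hat r\le C\kappa\,\{R(G,\theta,2000\delta)+\eta\}.\tag{1.3}$$

Typically $R(G,\theta,2000\delta)$ is of order $\delta$, and then the radius is $O(\sqrt\delta)$ in every dimension. The tolerance $\eta$ appears only because convex functions cannot be minimized exactly. We have not tried to make the constants small. Theorem 2 handles large $\varepsilon$.

## 2. Coverage robustness

### 2.1. Coverage robustness of a confidence region

We adapt the requirement of Yohai and Zamar (2004).

**DEFINITION 1** (Nonparametric coverage robustness). A random set has nonparametric $\varepsilon$-robust coverage $1-\alpha$ if it contains $\theta$ with probability at least $1-\alpha$ whenever $(F,\theta)$ satisfies (A1) and the sample comes from some $G\in\mathcal F_\varepsilon(F)$.

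By Theorem 1(a), the ball with center $\hat\theta$ and radius $\hat r$ has this property. Rejecting $\theta=\theta_0$ when $|\hat\theta-\theta_0|>\hat r$ therefore gives a test of level $\alpha$ over all these neighborhoods.

### 2.2. The estimate

Write $\|x\|_M=(x'Mx)^{1/2}$ and $s=\eta/m$. Split the sample into $T$ batches of size $m$, and set $S_0=0$. Round $j$ uses the $j$th batch $x_1,\dots,x_m$, and "ave" denotes an average over this batch.

*Step 1.* Choose the metric
$$P_j=\frac{e^{-S_{j-1}}}{\operatorname{tr}e^{-S_{j-1}}},\qquad M_j=\frac12P_j+\frac1{2d}I.$$

*Step 2.* Find a point $t_j$ for which
$$N_i=\max(\|x_i-t_j\|_{M_j},s),\qquad U_i=\frac{x_i-t_j}{N_i}\qquad\text{satisfy}\qquad|\operatorname{ave}U_i|\le\frac1m.\tag{2.1}$$
Up to the tolerance, $t_j$ is the spatial median in the metric $M_j$, and the $U_i$ are the spatial signs.

*Step 3.* Put
$$\Gamma_j=\operatorname{ave}U_iU_i',\qquad A_j=(I+\Gamma_j/16)^{-1},\qquad S_j=S_{j-1}+A_j.$$

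After $T$ rounds, let $\hat\theta$ minimize $\sum_j\|x-t_j\|_{A_j}$ over $x$, to within $T\eta$.

The matrix $A_j$ records the directions in which $t_j$ can be trusted. Step 1 gives more weight to directions that have so far been trusted least. After $O(\log d)$ rounds, every direction has been trusted most of the time.

### 2.3. The confidence ball

If $\delta>1/5000$, set $\hat r=\infty$. Otherwise compute two more numbers in each round.

First draw $v\sim N(0,M_j)$, and let $p_{(1)}\le\dots\le p_{(m)}$ be the ordered values of $\langle v,x_i-t_j\rangle$. With $k=\lfloor m(1/2-3\delta)\rfloor$, put

$$r_j'=\max(|p_{(k+1)}|,|p_{(m-k)}|).$$

The interval $[p_{(k+1)},p_{(m-k)}]$ is a conservative Yohai–Zamar interval for one random projection.

Next let $r_j''$ solve $w(r)=800\delta$, where

$$w(r)=\operatorname{ave}\frac r{r+N_i}$$

increases continuously from 0 to 1.

Put $r_j=r_j'+r_j''+\eta$, let $r^*$ be the $\lceil7T/8\rceil$th smallest of $r_1,\dots,r_T$, and define

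$$\hat r=2000\,\kappa\,r^*.$$

### 2.4. Computation

As is customary, we treat matrix functions and Gaussian draws as exact. Let $\ell(y)=y$ for $y\ge s$ and $\ell(y)=(y^2+s^2)/(2s)$ for $0\le y\le s$. The function

$$\Psi(t)=\operatorname{ave}\,\ell(\|x_i-t\|_{M_j})\tag{2.2}$$

is convex and has a minimizer in the convex hull of the batch. Its gradient, $-M_j\operatorname{ave}U_i$, is $1/s$-Lipschitz. Since $M_j\succeq I/(2d)$, any $t$ with $\Psi(t)\le\min\Psi+s/(8d^2m^2)$ satisfies (2.1).

The ellipsoid method [Grötschel, Lovász and Schrijver (1988)] finds such a point within the time stated in Theorem 1. It also finds $\hat\theta$, since by Lemma 1 the search can be confined to a ball of radius $O(\Lambda+\eta)$ around $t_1$. Bisection gives an upper bound on $r_j''$ within a factor of two, which affects only $C$.

## 3. Length robustness

### 3.1. Small contamination

Consider the following condition.

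**(A2)** For some $\rho>0$ and $0<\gamma_0<1/2$, we have $R(F,\theta,\gamma)\le\rho\gamma$ for all $\gamma\le\gamma_0$.

Under (A1), it holds if every unit projection has density at least $1/\rho$ within distance $\rho\gamma_0$ of its median.

**COROLLARY 1.** *Assume* (A1), (A2), *$G\in\mathcal F_\varepsilon(F)$ and $\delta\le\gamma_0/2500$. With probability at least $1-\alpha$,*

$$|\hat\theta-\theta|\le\hat r\le C\rho\left\{\sqrt\varepsilon+\sqrt{\frac{d\log(d/\alpha)}n}\right\}+C\sqrt d\,\eta.$$

The procedure does not use $\rho$ or $\gamma_0$. For fixed $\alpha$, the sampling term is within a factor $\sqrt{\log d}$ of the minimax rate at the normal model. A number of observations nearly linear in $d$ is therefore enough.

### 3.2. Large contamination and breakdown

For $\omega>0$, let $Q(\omega)$ be the smallest $r$ such that $F\{|\langle v,x-\theta\rangle|\le r\}\ge1-\omega/20$ for all $|v|=1$.

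When $\varepsilon<1/3$ we define a second radius. Put $\omega=1/3-\varepsilon$. Let $q_j$ be the smallest number that bounds a fraction at least $1-\varepsilon-\omega/3$ of the $N_i$ in round $j$. Let $q^*$ be the $\lceil7T/8\rceil$th smallest $q_j$, and set

$$\tilde r=32q^*/\sqrt\omega+4\eta.$$

**THEOREM 2.** *Assume* (A1) *and let $G\in\mathcal F_\varepsilon(F)$.*

1. *If $\omega=1/2-\varepsilon>0$ and $m\ge Cd/\omega^2$, then $|\hat\theta-\theta|\le C\{Q(\omega)+\eta\}/\omega^2$ with probability at least $1-\alpha$.*
2. *If $\omega=1/3-\varepsilon>0$ and $m\ge Cd/\omega^2$, then $|\hat\theta-\theta|\le\tilde r\le C\{Q(\omega)+\eta\}/\omega^2$ with probability at least $1-\alpha$.*
3. *If $1/3\le\varepsilon<1/2$ and $\alpha<1/2$, no region with nonparametric $\varepsilon$-robust coverage $1-\alpha$ has a diameter that is bounded in probability uniformly over $\mathcal F_\varepsilon(F)$.*

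Thus the threshold $1/3$ found by Yohai and Zamar for their interval is attained in every dimension, in polynomial time and with a dimension-free radius. The point estimate withstands any contamination below $1/2$.

### 3.3. Tukey's median of a data set and the factor $\varepsilon^{-1/2}$

Theorem 1 allows atoms, so it applies to resampling from a fixed data set.

**COROLLARY 2.** *Let $G$ be the uniform distribution on a finite list of points, let $0<\varepsilon\le1/15000$, and let $\theta$ be an $\varepsilon$-median of $G$. A randomized algorithm, polynomial in the length of the list, $d$, $1/\varepsilon$, $\log(1/\alpha)$ and $\log(2+\Lambda/\eta)$, returns with probability at least $1-\alpha$ a ball that contains $\theta$ and has radius at most*

$$C\varepsilon^{-1/2}\{R(G,\theta,6000\varepsilon)+\eta\}.$$

In particular, $\theta$ may be Tukey's median of the list, provided its depth is at least $(1-\varepsilon)/2$. The price of efficient computation is the factor $\varepsilon^{-1/2}$. Removing it would have the following consequence.

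**PROPOSITION 1.** *Let $c\ge1$. Suppose that an algorithm, polynomial-time for each fixed $\varepsilon$, may draw any polynomial number of observations from $G$. Suppose that, whenever $\theta$ is an $\varepsilon$-median of $G$, it returns with probability $0.9$ a point within $\varphi(\varepsilon)\{R(G,\theta,c\varepsilon)+\eta\}$ of $\theta$.*

*Then, for small $\varepsilon$, the mean of $N(\theta,\Sigma)$ with unknown $\Sigma\preceq I$ can be estimated in polynomial time, with probability $0.8$ and error $O\{c\varepsilon\varphi(4\varepsilon)\}$, from $O(d/\varepsilon^2)$ observations of which a fraction $\varepsilon$ is corrupted.*

If $\varphi(\varepsilon)=o(\varepsilon^{-1/2})$, this error is $o(\sqrt\varepsilon)$. Statistical query and sum-of-squares lower bounds indicate that such an error requires about $d^2$ observations in polynomial time; see Section 9.2.1 of Diakonikolas, Karmalkar, Pang and Potechin (2024). This is evidence that the factor $\varepsilon^{-1/2}$ is optimal, however large a polynomial sample is allowed. It is not a proof of hardness.

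## 4. Possible extensions and further research

The two-sample shift problem raised by Yohai and Zamar is covered in every dimension. The difference of independent observations from two shifted copies of any distribution is symmetric about the shift, and a fraction at most $2\varepsilon$ of the differences is contaminated. Theorem 1 therefore gives a confidence ball for the shift.

We do not know whether the factor $\log d$ in Corollary 1 can be removed, or whether the barrier of Section 3.3 follows from a worst-case complexity assumption. The procedure is tied to the Euclidean norm and is not affine equivariant. Finally, the radius requires an upper bound on $\varepsilon$. The cost of not knowing $\varepsilon$ is severe already at the normal model [Luo and Gao (2024); Diakonikolas, Gao, Kane and Luo (2026)].

## APPENDIX

The symmetrization, contraction, bounded differences and Vapnik–Chervonenkis inequalities used below can be found in Boucheron, Lugosi and Massart (2013).

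Lemma 1 reduces the analysis to a single round.

**LEMMA 1.** *For any data, $S_T\succeq(3T/4)I$. If $\|\theta-t_j\|_{A_j}\le\varrho$ for at least $3T/4$ indices $j$, then $|\hat\theta-\theta|\le8\varrho+4\eta$.*

PROOF. Since $\|U_i\|_{M_j}\le1$, we have $\operatorname{tr}(M_j\Gamma_j)\le1$, and so $\operatorname{tr}(P_j\Gamma_j)\le2$. Since $A_j\succeq I-\Gamma_j/16$, it follows that $\operatorname{tr}(P_jA_j)\ge7/8$. Also $0\preceq A_j\preceq I$, so $e^{-A_j}\preceq I-(1-e^{-1})A_j$. The Golden–Thompson inequality $\operatorname{tr}e^{X+Y}\le\operatorname{tr}(e^Xe^Y)$ gives

$$\operatorname{tr}e^{-S_j}\le\{1-\tfrac78(1-e^{-1})\}\operatorname{tr}e^{-S_{j-1}}\le e^{-0.8}\operatorname{tr}e^{-S_{j-1}}.$$

Hence the least eigenvalue of $S_T$ is at least $0.8T-\log d\ge3T/4$.

Let $\Delta=\hat\theta-\theta\ne0$. Since $\|\Delta\|_{A_j}\le|\Delta|$,

$$\sum_j\|\Delta\|_{A_j}\ge\Delta'S_T\Delta/|\Delta|\ge\tfrac34T|\Delta|.$$

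The difference $\|\hat\theta-t_j\|_{A_j}-\|\theta-t_j\|_{A_j}$ is at least $\|\Delta\|_{A_j}-2\varrho$ for the indices in the hypothesis. For the others it is at least $\|\Delta\|_{A_j}-2|\Delta|$. Summing gives $T\eta\ge\frac34T|\Delta|-2T\varrho-\frac12T|\Delta|$. □

The next two lemmas prepare the analysis of one round. Let $h(y)=y/\sqrt{1+y^2}$.

**LEMMA 2.** *Let $y\in\mathbb R$, $b>0$, $\nu\ge0$ and $|\nu-1|\le b/4$. Then, with $0/0$ read as $1$,*

$$\frac{y-b}{\sqrt{(y-b)^2+\nu^2}}\le y+7y^2-\frac b{6(1+b)}.$$

PROOF. If $|y|\ge1/2$, the right side is at least $5/4-1/6>1$.

If $|y|<1/2$ and $b\ge1$, then $y-b\le-b/2$ and $\nu\le5b/4$. The left side is at most $h(-2/5)<-0.37$, while the right side is at least $-1/28-1/6$.

If $|y|<1/2$ and $b<1$, then $|1/\nu-1|\le b/3$ and $\nu\le5/4$. Therefore $(y-b)/\nu\le y+b/6-4b/5\le y-0.6b$. Since $h'\ge0.3$ on $[-1.1,1.1]$, the left side is at most $h(y)-0.18b\le y+y^2-b/6$. □

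From now on we fix a round, condition on the earlier rounds and omit the index $j$. Thus $M$ is fixed, $\operatorname{tr}M=1$, $M\succeq I/(2d)$, and the batch is an independent sample from $G$. Put

$$z_i=x_i-\theta,\qquad u=\theta-t,\qquad\mu=\|u\|_M.$$

For $a\in\mathbb R^d$ define

$$f_a(z)=\frac{\langle a,z\rangle}{(\langle a,z\rangle^2+\|z\|_M^2)^{1/2}}\quad(z\ne0),\qquad f_a(0)=1.$$

**LEMMA 3.** *If $\theta$ is an $\varepsilon$-median of $G$, then with probability at least $1-e^{-8}$,*

$$\operatorname{ave}f_a(z_i)\ge-8\delta\quad\text{for all }|a|\le\sqrt\delta.\tag{A.1}$$

PROOF. Let $g\sim N(0,1)$ and $v\sim N(0,M)$ be independent. For $z\ne0$, the correlation between $g$ and $\langle ga+v,z\rangle$ is $f_a(z)$. Hence $E[g\operatorname{sign}\langle ga+v,z\rangle]=\sqrt{2/\pi}\,f_a(z)$. By the symmetry of $v$,

$$f_a(z)=\sqrt{\pi/2}\;E\bigl[\,|g|\,\{2\cdot\mathbf 1(\langle|g|a+v,z\rangle\ge0)-1\}\bigr].$$

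This formula also holds at $z=0$. Integrating with respect to $G$ and using the depth of $\theta$, we obtain $E_Gf_a(X-\theta)\ge-\varepsilon$.

Let $W_i=z_i/\|z_i\|_M$, with $W_i=0$ if $z_i=0$. Then $|W_i|^2\le2d$ and $f_a(z_i)=h(\langle a,W_i\rangle)+\mathbf 1(z_i=0)$. Put

$$Z=\sup_{|a|\le\sqrt\delta}\{E_Gf_a(X-\theta)-\operatorname{ave}f_a(z_i)\}.$$

The indicator term does not depend on $a$ and contributes nothing to $EZ$. Since $h$ is 1-Lipschitz, symmetrization and contraction give, with independent random signs $\sigma_i$,

$$EZ\le2\sqrt\delta\,E|\operatorname{ave}\sigma_iW_i|\le2\sqrt{2\delta d/m}\le3\delta.$$

Changing one observation changes $Z$ by at most $2/m$. By the bounded differences inequality, $P(Z>7\delta)\le e^{-8m\delta^2}\le e^{-8}$. □

We record one consequence of (2.1). The function $\Psi$ in (2.2) is convex, and $y\le\ell(y)\le y+s/2$. Therefore

$$\operatorname{ave}(\|z_i+u\|_M-\|z_i\|_M)\le\Psi(t)-\Psi(\theta)+s/2\le\mu/m+s/2.\tag{A.2}$$

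**LEMMA 4.** *Let $\theta$ be an $\varepsilon$-median of $G$, let $\delta\le1/5000$, and put $\gamma=2000\delta$ and $R=R(G,\theta,\gamma)$. With probability at least $15/16$,*

$$\|u\|_A\le200\kappa\,r\qquad\text{and}\qquad r\le22R+7\eta,$$

*where $r=r'+r''+\eta$.*

PROOF. Let $K(v)$ be the Kolmogorov distance between the empirical and true distributions of $\langle v,X\rangle$. Massart's (1990) inequality states that $P\{K(v)>y\}\le2e^{-2my^2}$ for each fixed $v$. It implies $EK(v)^2\le1/m$. Write $E_v$ for expectation over $N(0,M)$ with the batch fixed, and put $\bar K=\{E_vK(v)^2\}^{1/2}$.

We work on the intersection of (A.1) with the following three events. The last two concern the direction $v$ drawn in Section 2.3.

(i) $\bar K\le10\delta$. This fails with probability at most $0.01$, by Markov's inequality.

(ii) $K(v)\le2\delta$. This fails with probability at most $2e^{-8}$.

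(iii) $\mu/50\le|\langle v,u\rangle|\le3\mu$ and $|v|\le10$. Given the batch, $\langle v,u\rangle\sim N(0,\mu^2)$ and $E|v|^2=1$, so this fails with probability at most $0.03$.

The total probability of failure is less than $1/16$.

*The random projection.* By (ii) and the depth of $\theta$, more than $k$ of the numbers $\langle v,z_i\rangle$ are nonpositive, and more than $k$ are nonnegative. By (ii) and (1.2), at most $k$ of them exceed $R|v|$, and at most $k$ are below $-R|v|$. Since $x_i-t=z_i+u$,

$$\langle v,u\rangle-R|v|\le p_{(k+1)}\le\langle v,u\rangle\le p_{(m-k)}\le\langle v,u\rangle+R|v|.$$

Together with (iii), this gives

$$\mu/50\le r'\le3\mu+10R.\tag{A.3}$$

*The bound on $\|u\|_A$.* Assume $u\ne0$, and put

$$a=\sqrt\delta\,Au/\|u\|_A,\qquad B=\langle a,u\rangle=\sqrt\delta\,\|u\|_A,\qquad y_i=\langle a,U_i\rangle.$$

We have $|a|^2+a'\Gamma a/16=a'A^{-1}a=\delta$. Hence $|a|\le\sqrt\delta$ and $\operatorname{ave}y_i^2\le16\delta$. By (2.1), $\operatorname{ave}y_i\le\delta$.

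Suppose that $B\ge4(\mu+s)$. Put $b_i=B/N_i$ and $\nu_i=\|z_i\|_M/N_i$. Then

$$\langle a,z_i\rangle=N_i(y_i-b_i),\qquad|\nu_i-1|\le(\mu+s)/N_i\le b_i/4.$$

Lemma 2 yields

$$f_a(z_i)\le y_i+7y_i^2-\frac B{6(B+N_i)}.$$

Average over $i$ and use (A.1), which is uniform in $a$. This gives $w(B)\le6(8+1+112)\delta<800\delta$, and so $B<r''$.

In every case, therefore, $B\le\max\{4(\mu+s),r''\}\le200r$, by (A.3). That is, $\|u\|_A\le200\delta^{-1/2}r$. In addition, $\|u\|_A\le|u|\le\sqrt{2d}\,\mu\le200\sqrt d\,r$. This proves the first assertion.

*The bound on $\mu$.* Now let $v$ be any nonzero vector, with its sign chosen so that $b=\langle v,u\rangle\ge0$. Then

$$\operatorname{ave}(|\langle v,z_i\rangle+b|-|\langle v,z_i\rangle|)=\int_0^b\{2\operatorname{ave}\mathbf 1(\langle v,z_i\rangle\ge-y)-1\}\,dy.$$

The integrand is always at least $-\varepsilon-2K(v)$, and it is at least $2\gamma-2K(v)$ for $y\ge R|v|$. So the integral is at least

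$$2\gamma(|\langle v,u\rangle|-R|v|)-\{\varepsilon+2K(v)\}|\langle v,u\rangle|.$$

Apply $\sqrt{\pi/2}\,E_v$. We have $\sqrt{\pi/2}\,E_v|\langle v,z\rangle|=\|z\|_M$, $E_v|v|\le1$ and $E_v\{K(v)|\langle v,u\rangle|\}\le\bar K\mu$. With (A.2), this gives

$$\mu/m+s/2\ge2\gamma\mu-\sqrt{2\pi}\,\gamma R-\varepsilon\mu-\sqrt{2\pi}\,\bar K\mu.$$

Since $\gamma=2000\delta$, $\bar K\le10\delta$ and $s\le\eta\delta$, we conclude that

$$\mu\le2R+\eta.\tag{A.4}$$

*The bound on $r''$.* Put $r_0=2R+2\mu+s$. For every $v$, a fraction at least $2\gamma-2K(v)$ of the batch has $|\langle v,z_i\rangle|\le R|v|$. Under $N(0,M)$, the event $\{|v|\le2,\ |\langle v,u\rangle|\le2\mu\}$ has probability at least $1/2$. Hence

$$E_v\operatorname{ave}\mathbf 1(|\langle v,x_i-t\rangle|\le r_0)\ge\gamma-2\bar K.$$

On the other hand, the bound on the normal density and $r_0\ge s$ give

$$P_v(|\langle v,x_i-t\rangle|\le r_0)\le\min(1,r_0/N_i)\le\frac{2r_0}{r_0+N_i}.$$

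Thus $w(r_0)\ge\gamma/2-\bar K\ge990\delta$, and so $r''\le r_0$.

By (A.3) and (A.4), $r'\le16R+3\eta$ and $r''\le6R+3\eta$. This proves the second assertion. □

PROOF OF THEOREM 1. Computation was discussed in Section 2.4. Part (a) is trivial when $\delta>1/5000$ and otherwise follows from (b).

Call a round bad if the conclusion of Lemma 4 fails in it. Given the past, each round is bad with probability at most $1/16$. By the Azuma–Hoeffding inequality, more than $T/8$ rounds are bad with probability at most $e^{-T/128}\le\alpha$.

Outside this event, $r^*\le22R+7\eta$. Moreover, at least $3T/4$ rounds are not bad and have $r_j\le r^*$. Lemma 1 gives

$$|\hat\theta-\theta|\le1600\kappa r^*+4\eta\le\hat r,$$

because $\kappa\ge1$ and $r^*\ge\eta$. □

PROOF OF COROLLARY 1. For $G\in\mathcal F_\varepsilon(F)$,

$$R(G,\theta,2000\delta)\le R(F,\theta,2000\delta+\varepsilon)\le2001\rho\delta.$$

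If $m^{-1/2}$ is the largest of the three terms in $\delta$, then $\kappa\delta\le\sqrt d\,\delta\le3\sqrt{d/m}$. Otherwise $\kappa\delta\le\sqrt\delta\le\sqrt3(\sqrt\varepsilon+\sqrt{d/m})$. Finally, $m\ge n/(2T)$. □

PROOF OF THEOREM 2. We treat parts 1 and 2 together, and first consider one round. In both parts $1-2\varepsilon\ge2\omega$. Put

$$Q=Q(\omega),\qquad L=\sqrt{20/\omega},\qquad p=1-\varepsilon-\omega/3,$$

so that $2p-1\ge4\omega/3$.

For independent $X\sim F$ and $v\sim N(0,M)$,

$$P(|\langle v,X-\theta\rangle|>LQ)\le\omega/20+P(|v|>L)\le\omega/10.$$

If $\|z\|_M>2LQ$, then $P_v(|\langle v,z\rangle|>LQ)\ge0.6$. Hence the ellipsoid $\mathcal E=\{x:\|x-\theta\|_M\le2LQ\}$ has $F$-probability at least $1-\omega/6$.

Since $m\ge Cd/\omega^2$, the Vapnik–Chervonenkis inequality shows that, with probability at least $15/16$, the empirical and true probabilities of $\mathcal E$ and of all halfspaces differ by at most $\omega/8$. Assume this event. Then $\mathcal E$ contains a fraction at least $p$ of the batch.

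As in Lopuhaä and Rousseeuw (1991), the summands on the left of (A.2) are at least $\mu-4LQ$ for points in $\mathcal E$, and at least $-\mu$ for the others. It follows that $\mu\le(4LQ+\eta)/\omega$. Let $q$ be the smallest number that bounds a fraction at least $p$ of the $N_i$. Then

$$q\le2LQ+\mu+\eta\le C(Q+\eta)\omega^{-3/2}.$$

Assume $u\ne0$, and put $a=Au/\|u\|_A$ and $y_i=\langle a,U_i\rangle$. Then $|a|\le1$, $\operatorname{ave}y_i^2\le16$ and $N_iy_i=\langle a,z_i\rangle+\|u\|_A$.

Suppose that, for some $c\ge0$, a fraction at least $1-p+\omega$ of the batch has $\langle a,z_i\rangle\ge-c$. Then a fraction at least $\omega$ has this property together with $N_i\le q$. If $\|u\|_A>c$, these points have $y_i\ge(\|u\|_A-c)/q$. Therefore

$$\|u\|_A\le c+4q/\sqrt\omega.$$

In part 1 we may take $c=Q$, since the fraction is then at least $1-\varepsilon-\omega/20-\omega/8\ge p\ge1-p+\omega$. In part 2 we may take $c=0$, since

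$$(1-\varepsilon)/2-\omega/8\ge\varepsilon+4\omega/3=1-p+\omega.$$

Both parts now follow from the Azuma–Hoeffding inequality and Lemma 1, as in the proof of Theorem 1.

For part 3, let $H_y$ be the point mass at $y$, and put

$$G_y=(1-\varepsilon)F+\varepsilon H_y,\qquad F_y=\frac{\varepsilon H_y+(1-2\varepsilon)F}{1-\varepsilon}.$$

Since $\varepsilon\ge1/3$, the point $y$ is a median of $F_y$. Also $G_y=(1-\varepsilon)F_y+\varepsilon F\in\mathcal F_\varepsilon(F_y)$. Under $G_y$, a valid region therefore contains both $\theta$ and $y$ with probability at least $1-2\alpha$. Now let $|y|\to\infty$. □

PROOF OF COROLLARY 2. Apply Theorem 1 to draws with replacement from the list, with $m=\lceil d/\varepsilon+\varepsilon^{-2}\rceil$. Then $\varepsilon\le\delta\le3\varepsilon$. □

PROOF OF PROPOSITION 1. Let $\hat G$ be the empirical distribution of the corrupted sample. By the Vapnik–Chervonenkis inequality, with probability $0.9$ it differs from $N(\theta,\Sigma)$ by at most $2\varepsilon$ on every halfspace. In that case $\theta$ is a $4\varepsilon$-median of $\hat G$, and

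$$R(\hat G,\theta,4c\varepsilon)\le\Phi^{-1}(1/2+6c\varepsilon)=O(c\varepsilon).$$

Run the algorithm on draws from $\hat G$, with $4\varepsilon$ in place of $\varepsilon$ and with $\eta=\varepsilon$. □
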